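\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\BN}{B_{\mathrm{Nis}}}
\newcommand{\q}{/\!/}

\begin{document}
\title{The motivic cohomology of $\BN G$}
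\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We describe the motivic cohomology of the Nisnevich classifying space of
every complex linear algebraic group. Its derived reduction modulo a prime $p$
and the class $\tau$ is the Hodge cohomology of the classifying stack of the
corresponding Chevalley group over $\F_p$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
A linear algebraic group $G$ has two classifying spaces in motivic homotopy
theory~\cite[\S 4]{MV}. The geometric model $BG$~\cite{To99} takes all torsors
into account. The simplicial scheme $\BN G$, which has $G^r$ in degree $r$,
classifies the torsors that are locally trivial in the Nisnevich topology.
There is a natural morphism $\epsilon:\BN G\to BG$. Over $\C$ both spaces
realize to the topological classifying space, so for $\Lambda=\Z$ or $\F_p$
we have a realization mapping
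\[
t^{i,j}:H^{i,j}(\BN G,\Lambda)\longrightarrow H^i(BG(\C),\Lambda).
\]
With coefficients in $\F_p$, motivic cohomology is an algebra over
$H^{*,*}(\C,\F_p)=\F_p[\tau]$, where $\tau$ has bidegree $(0,1)$.

Both spaces have been studied one family of groups at a time. For $BG$,
N.~Yagita~\cite{Ya} treated $O_n$, $SO_{2m+1}$, $G_2$ and other groups.
M.~Harada and M.~Nakada~\cite{HN} treated $SO_{2m}$ by determining the kernel of
realization. For $\BN G$, A.~Smirnov and A.~Vishik~\cite{SV} proved that
\[
H^{*,*}(\BN O_n,\F_2)=\F_2[\tau,u_1,\dots,u_n],\qquad u_i\in H^{i,[i/2]},
\]
and used these ``subtle'' characteristic classes as invariants of quadratic
forms. F.~Tanania~\cite{Ta1,Ta2} continued with spin groups, $G_2$ and
Clifford groups. For semisimple groups in general, the case $j=2$ is the subject
of~\cite{EKLV} and~\cite{BD}.

A second series of computations concerns Hodge cohomology in characteristic $p$.
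B.~Totaro~\cite{To18} found that $H^*(BSO_n,\Omega^*)$ over $\F_2$ is a
polynomial ring on classes $u_2,\dots,u_n$, where $u_i$ has total degree $i$ and
coefficients in $\Omega^{[i/2]}$. Further cases are in~\cite{Pr} and~\cite{KS}.
Totaro also conjectured that, for reductive groups, the de Rham Betti numbers in
characteristic $p$ are at least the mod $p$ Betti numbers of $BG(\C)$. This was
proved with prismatic cohomology by D.~Kubrak and A.~Prikhodko~\cite{KP}; see
also~\cite{BL}.

We prove that the two series compute the same object, for every group and every
prime. Let $\cG^0$ be the split reductive group over $\Z$ with the same root
datum as the reductive quotient of $G^0$. The group $\Gamma=G/G^0$ acts on it by
pinned automorphisms. Put $\cG=\cG^0\rtimes\Gamma$, and let $\fg$ be its Lie
algebra. Write $\cK_j$ for the Milnor $K$-theory sheaf.

\begin{theorem}\label{A}
Let $G$ be a complex linear algebraic group and $p$ a prime.
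\begin{enumerate}[(1)]
\item There is an isomorphism of bigraded rings
\[
\bigoplus_{i,j}H^i(\BN G,\cK_j/p)\cong\bigoplus_{i,j}H^i(B\cG_{\F_p},\Omega^j).
\]
The groups $H^{i,j}=H^{i,j}(\BN G,\F_p)$ lie in long exact sequences
\[
\to H^{i,j-1}\xrightarrow{\tau}H^{i,j}\to
H^{i-2j}(\cG_{\F_p},\Sym^j\fg^*_{\F_p})\to H^{i+1,j-1}\to .
\]
\item For $\Lambda=\F_p$, the mapping $t^{i,j}$ is bijective if $i\le 2j+1$ and
injective if $i=2j+2$. For $\Lambda=\Z$ it gives isomorphisms
\[
H^{i,[i/2]}(\BN G,\Z)\cong H^i(BG(\C),\Z)\qquad(i\ge0).
\]
\item For $\Lambda=\F_p$, the kernel of realization $\bigoplus_j\Ker t^{i,j}$ is
a finite sum of modules $\F_p[\tau]/\tau^r$. The numbers $\kappa_i$ of summands
are determined by $\kappa_0=0$ and
\[
\kappa_i+\kappa_{i+1}=\sum_j\dim H^{i-j}(B\cG_{\F_p},\Omega^j)-\dim H^i(BG(\C),\F_p).
\]
\end{enumerate}
\end{theorem}

By (2), every integral characteristic class of every $G$ has a unique subtle
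refinement. For connected $G$, the sum in (3) is the $i$-th de Rham Betti number,
by a theorem of A.~Petrov~\cite{Pe}. Thus the defect in Totaro's inequality
counts the motivic classes in the kernel of realization.

The source of Theorem~\ref{A} is an integral statement which does not depend on
the ground field.

\begin{theorem}\label{B}
Let $G$ be a split reductive group over a perfect field $k$. The motive of
$\BN G$ is mixed Tate. Its $m$-th slice is $C_m(m)[2m]$, where $C_m$ is a
nonnegatively graded chain complex of finitely generated free abelian groups with
\[
\RHom(C_m,\Z)\cong R\Gamma(\cG,\Sym^m\fg^*).
\]
If $k$ has characteristic $p$, then
$H^{i,j}(\BN G,\F_p)\cong H^{i-j}(B\cG_{\F_p},\Omega^j)$ for all $i,j$, and the
ring $H^{*,*}(\BN G,\F_p)$ is finitely generated.
\end{theorem}

As an application we extend the formulas for $SO_n$ on both sides.

\begin{theorem}\label{P}
Let $G$ be a connected complex reductive group such that $H^*(BG(\C),\F_2)$ is a
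polynomial ring on generators of degrees $d_1,\dots,d_s$. Then
\[
H^{*,*}(\BN G,\F_2)=\F_2[\tau,u_1,\dots,u_s],\qquad
H^*(B\cG_{\F_2},\Omega^*)=\F_2[\bar u_1,\dots,\bar u_s],
\]
where $u_a$ has bidegree $(d_a,[d_a/2])$ and $\bar u_a$ is its reduction.
\end{theorem}

The theorems describe $\BN G$. They do not compute the motivic cohomology of the
geometric model; the relation to it is stated in 3.3.

The proof is by descent along the flag variety. Totaro~\cite{To18} already uses
the flag bundle for Hodge cohomology, through its Leray spectral sequence. We use
its \v{C}ech nerve, and show that motivic and Hodge cohomology produce the same
cosimplicial ring over $\Z$. Descent to objects with even cohomology is the idea
behind the even filtration~\cite{HRW}, and formula~\eqref{eq:top} below has the
shape of the topological model for $\C$-motivic spectra in~\cite{GIKR}.

\subsection{Conventions.}
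The field $k$ is perfect. Reductive groups are smooth and may be disconnected.
We call $G$ \emph{split} if $G^0$ has a pinning over $k$ and each geometric
component of $G$ contains a $k$-point normalizing it. Over an algebraically
closed field this always holds. Dividing a complex group by its unipotent radical
changes neither the motive of $G^r$ nor the homotopy type of $G(\C)$. We therefore
assume from now on that $G$ is split reductive.

We write $T\subset B$ for the torus and the Borel subgroup of the pinning, $W$
for the Weyl group, and $F$ for the scheme of Borel subgroups of the identity
component. The same letters serve over $\Z$ and over $k$. Both $\cG$ and $G$ act
on $F$. Let $S=\bigoplus S^m$ be the symmetric algebra over $\Z$ of the character
group of $T$, and $S_+$ its augmentation ideal. Derived categories are regarded as
$\infty$-categories, and all limits and colimits in them are homotopy limits and
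colimits.

\section{Preliminaries}
\setcounter{subsection}{-1}
\subsection{Simplicial quotients.}
If a smooth group $H$ acts on a smooth scheme $X$, let $X\q H$ be the simplicial
scheme $r\mapsto H^r\times X$. Thus $\BN G=pt\q G$. Let $E$ be a presheaf of
complexes on smooth schemes satisfying Zariski descent, and put
$E(X\q H)=\Tot E(H^\bullet\times X)$. All of this subsection applies equally to
motives, with colimits in place of limits.

\begin{lemma}\label{desc}
\begin{enumerate}[(1)]
\item If $X$ has a point over the base, then
$E(pt\q H)\cong\Tot E(X^{\bullet+1}\q H)$.
\item If $H'\subset H$ is a smooth subgroup and $H\to H/H'$ is Zariski locally
trivial, then $E((H/H'\times X)\q H)\cong E(X\q H')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $r$, the point gives an extra degeneracy of
$H^r\times X^{\bullet+1}\to H^r$. Exchanging the two totalizations proves (1).

For (2), let $H\times H'$ act on $H\times X$ by $(h,h')(y,x)=(hyh'^{-1},hx)$.
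Each factor acts freely with a Zariski locally trivial quotient. The quotients
are $X$, through $y^{-1}x$, and $H/H'\times X$. For a Zariski locally trivial
$K$-torsor $P\to Q$, the simplicial scheme $P\q K$ is the \v{C}ech nerve, so
$E(P\q K)=E(Q)$. Hence both sides of (2) equal
$E((H\times X)\q(H\times H'))$.
\end{proof}

Put $Y_n=(\Gamma\times F^{n+1})\q G$. This is simplicial in $n$, and $\Gamma$
acts on it by right translation of the first factor. Lemma~\ref{desc} gives
\begin{align}
E(\BN G)&\cong\bigl(\Tot E(Y_\bullet)\bigr)^{h\Gamma},\label{eq:desc}\\
E(Y_n)&\cong E(F^{n+1}\q G^0)\cong E(F^n\q B).\label{eq:borel}
\end{align}
On the cohomology of $F^{n+1}\q G^0$, an element of $\Gamma$ acts through any lift
to $G(k)$, and hence through the pinned automorphism. We define $\cY_n$ over $\Z$
in the same way from $\cG$. The same formulas hold for it.

\subsection{Tate motives.}
We work in Voevodsky's category of effective motives over $k$ with arbitrary
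sums~\cite{MVW}. The complex $\RHom(\Z(m),\Z(j))$ is $R\Gamma(k,\Z(j-m))$ for
$m\le j$ and is zero for $m>j$. A motive is \emph{mixed Tate} if it belongs to
the localizing subcategory generated by the $\Z(m)$, $m\ge0$. For such a motive
$M$, let $f_mM\to M$ be the universal morphism from the localizing subcategory
generated by the $\Z(a)$, $a\ge m$. The $m$-th slice is
$s_mM=f_mM/f_{m+1}M$~\cite{HK}. These functors preserve colimits, since the
generators are compact.

We call $M$ \emph{pure Tate} if $M\cong\bigoplus_mL_m(m)[2m]$, with each $L_m$
free of finite rank. Then $f_mM$ is the sum of the terms of index at least $m$.
Since $H^{2b,b}(k,\Z)=0$ for $b>0$, we have naturally
\begin{equation}\label{eq:slice}
s_mM\cong H^{2m,m}(M,\Z)^\vee(m)[2m].
\end{equation}

The sheaf $\cK_j/p$ is the top cohomology sheaf of $\F_p(j)$. If $k$ has
characteristic $p$, then $\F_p(j)\cong\cK_j/p[-j]$ by~\cite{GL}, and
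$K^M_b(k)/p=0$ for $b>0$. If $k=\C$, the Beilinson--Lichtenbaum
theorem~\cite{Vo} gives a triangle
\begin{equation}\label{eq:tau}
\F_p(j-1)\xrightarrow{\tau}\F_p(j)\to\cK_j/p[-j].
\end{equation}
In both cases it follows that
\begin{equation}\label{eq:K}
\RHom(\Z(m)[2m],\cK_j/p)=
\begin{cases}\F_p[-j]&(m=j),\\0&(m\ne j).\end{cases}
\end{equation}

\subsection{Hodge cohomology.}
By smooth descent, the Hodge cohomology of the stack $[X/H]$ is the cohomology of
$X\q H$ with coefficients in the sheaves $\Omega^m$. For a smooth affine group
scheme $H$ over a ring, with Lie algebra $\mathfrak h$, Totaro~\cite{To18}
proved Bott's formula
\begin{equation}\label{eq:bott}
H^i(BH,\Omega^m)\cong H^{i-m}(H,\Sym^m\mathfrak h^*).
\end{equation}
It comes from identifying the cotangent complex of $BH$ with
$\mathfrak h^*[-1]$, and it respects products.

Apply this to $B=T\ltimes U$ over $\Z$. The right side is computed by the part of
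$T$-weight zero in the Hochschild complex
$\Sym^m\mathfrak b^*\otimes\Z[U]^{\otimes\bullet}$. The nonzero weights of
$\mathfrak b^*$ and of $\Z[U]$ lie in one open half-space. So this part is the
constant cosimplicial group $S^m$, and we obtain, as in~\cite{To18},
\begin{equation}\label{eq:BB}
R\Gamma(pt\q B,\Omega^m)=R\Gamma(pt\q T,\Omega^m)=S^m[-m].
\end{equation}
In both Hodge and motivic cohomology, a character in $S^1$ stands for its first
Chern class.

\subsection{Schubert varieties.}
For $w\in W^n$, let $X_w\subset F^n$ be the product of the Schubert varieties.
Let $\pi_w:Z_w\to F^n$ be the product of their Bott--Samelson
resolutions~\cite{De}. It is defined over $\Z$ and is equivariant for the
diagonal action of $B$. The scheme $Z_w$ is a tower of $\mathbb P^1$-bundles with
$B$-stable sections. From now on $Z$ denotes either $F^n$ or some $Z_w$. We use
the following standard facts.
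\begin{enumerate}[(a)]
\item $Z$ has a $T$-stable paving by affine spaces, with one $T$-fixed point in
each cell. The finite set $Z^T$ does not depend on the base.
\item Over every field, $H^a(Z,\Omega^b)=0$ for $a\ne b$. For $F$
see~\cite[II.6.18]{Ja}, and for $Z_w$ use the projective bundle formula. By base
change, over $\Z$ we have $R\Gamma(Z,\Omega^b)=L^b(Z)[-b]$, with $L^b(Z)$ free.
Put $L(Z)=\bigoplus_bL^b(Z)$.
\item The rings $\CH^*(Z_k)\otimes\Q$ and $L(Z)\otimes\Q$ have dimension
$|Z^T|$. They are generated by first Chern classes of $B$-equivariant line
bundles defined over $\Z$. For $F^n$, take the bundles on the factors attached to
characters of $T$. For $Z_w$, take the bundles of the sections in the tower;
these generate $\CH^*(Z_w)$ and $L(Z_w)$ integrally.
\end{enumerate}

\section{$H^{*,*}(Y_n)$ and $H^*(\cY_n,\Omega^*)$}
By \eqref{eq:desc}, it is enough to understand $Y_n$ and $\cY_n$ together with
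their simplicial operators. We first show that each theory is concentrated on a
diagonal there. Then we compare the two integral structures.

\subsection{Purity.}
Put
\[
A(Z)=\bigoplus_mH^{2m,m}(Z_k\q B,\Z),\qquad
D(Z)=\bigoplus_mH^m(Z_\Z\q B,\Omega^m).
\]

\begin{prop}\label{pure}
\begin{enumerate}[(1)]
\item The motive of $Z_k\q B$ is pure Tate. The ring $A(Z)$ is the equivariant
Chow ring $\CH_T^*(Z_k)$. It is free over $S$, and
$A(Z)/S_+A(Z)=\CH^*(Z_k)$.
\item $H^i(Z_\Z\q B,\Omega^m)=0$ for $i\ne m$. The ring $D(Z)$ is free over $S$,
and $D(Z)/S_+D(Z)=L(Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By homotopy invariance we may replace $B$ by $T=\mathbb G_m^\ell$. Let
$V_r=(\mathbb A^r\smallsetminus0)^\ell$. The colimit of the motives $M(V_r)$ is
$\Z$, and $T$-torsors are Zariski locally trivial. So $M(Z\q T)$ is the colimit of
the motives of the smooth projective varieties $(V_r\times Z)/T$. These are
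$Z$-bundles over $(\mathbb P^{r-1})^\ell$. By (a) they are paved by affine spaces,
and each is a union of cells of the next. The classes of the cell closures
therefore decompose their motives compatibly into sums of $\Z(m)[2m]$. This
proves purity and identifies $A(Z)$ with $\CH_T^*(Z_k)$. The remaining assertions
are the usual consequences of a $T$-stable paving~\cite{Br}.

(2) Filter $\Omega^m$ on $B^r\times Z$ by the degree of forms coming from $B^r$.
The filtration is multiplicative and compatible with the simplicial operators.
By (b), its graded pieces have the complexes of sections
\[
\Omega^a(B^r)\otimes L^b(Z)[-b],\qquad a+b=m.
\]
The group $B$ acts trivially on $L^b(Z)$: it does so rationally by (c), and
$L^b(Z)$ has no torsion. By \eqref{eq:BB}, the totalization of a graded piece is
$S^a\otimes L^b(Z)[-m]$. All the pieces lie in degree $m$, so the associated
graded $S$-module of $D(Z)$ is $S\otimes L(Z)$. This proves (2).
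\end{proof}

\subsection{Comparison of the lattices.}
Restriction to $Z^T\q T$ gives homomorphisms of $S$-algebras from $A(Z)$ and from
$D(Z)$ to $\Map(Z^T,S)$.

\begin{prop}\label{lattice}
Both homomorphisms are injective, and their images are equal.
\end{prop}
\begin{proof}
In either theory, the first Chern class of an equivariant line bundle restricts
to its weights at the fixed points. By (c), Proposition~\ref{pure} and the graded
Nakayama lemma, the two images coincide after tensoring with $\Q$. For $Z=Z_w$
they coincide over $\Z$.

The localization theorem~\cite{Br} says that $A(Z)\to\Map(Z^T,S)$ becomes
bijective over the fraction field of $S$. The same then holds for $D(Z)$, which
has rank $|Z^T|$ and the same rational image. Both modules are free, so both
homomorphisms are injective.

It remains to treat $X=F^n$ integrally. We regard $D(X)$ as a subring of
$A(X)\otimes\Q$. The classes $[X_w]$ form an $S$-basis of $A(X)$. The pairing
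$(x,y)\mapsto\int_Xxy\in S$ on $A(X)$ is perfect, because modulo $S_+$ it is the
Poincar\'e pairing on $\CH^*(X)$. For $x\in D(X)$ we have
$\pi_w^*x\in D(Z_w)=A(Z_w)$. The two meanings of $\pi_w^*$ agree here, since both
are computed on fixed points. Hence
\[
\int_Xx\cdot[X_w]=\int_{Z_w}\pi_w^*x\in S\qquad\text{for all }w\in W^n.
\]
This shows that $D(X)\subset A(X)$.

Reducing modulo $S_+$, we get a ring homomorphism $L(X)\to\CH^*(X)$ which
preserves first Chern classes and is rationally bijective. Serre duality over
$\Z$ gives $L(X)$ a unimodular pairing. Its trace sends a product of first Chern
classes to their intersection number, up to a fixed sign. So the homomorphism is,
up to sign, an isometry between unimodular lattices of equal rank, and it is
therefore bijective. Nakayama's lemma gives $D(X)=A(X)$.
\end{proof}

Write $A_n^m=H^{2m,m}(Y_n,\Z)$ and $D_n^m=H^m(\cY_n,\Omega^m)$. By
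\eqref{eq:borel}, the graded rings $A_n$ and $D_n$ are $A(F^n)$ and $D(F^n)$.

\begin{cor}\label{cosimp}
There is a $\Gamma$-equivariant isomorphism $A_\bullet\cong D_\bullet$ of
cosimplicial graded rings.
\end{cor}
\begin{proof}
Restriction along $(F^{n+1})^T\q T\to F^{n+1}\q G^0$, and its analogue over $\Z$,
sends both rings to $\Map(W^{n+1},S)$. These homomorphisms commute with the
cosimplicial operators. They also commute with $\Gamma$, which acts on the target
through the root datum. Followed by restriction to $\{1\}\times W^n$, they become
the injections of Proposition~\ref{lattice}.

The two images have the same rational span, namely the algebra generated by the
weights of the line bundles on the $n+1$ factors. Restriction to
$\{1\}\times W^n$ is injective on this span. So the images are equal by
Proposition~\ref{lattice}.
\end{proof}

\section{$H^{*,*}(\BN G)$}
\subsection{Slices.}
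Let $M=M(\BN G)$. By \eqref{eq:desc}, it is the colimit of the pure Tate motives
$M(Y_n)$ over $n$ and $\Gamma$, so it is mixed Tate. The functor
$C\mapsto C(m)[2m]$ from the derived category of abelian groups to motives is
fully faithful. Free abelian groups in degree $0$ have discrete mapping spaces.
Hence \eqref{eq:slice} identifies the whole diagram $s_mM(Y_\bullet)$ with
$(A^m_\bullet)^\vee(m)[2m]$. Since $s_m$ preserves colimits,
\[
s_mM=C_m(m)[2m],\qquad C_m=(A_\bullet^m)^\vee\otimes^L_{\Z[\Gamma]}\Z .
\]
On the other hand, Corollary~\ref{cosimp}, Proposition~\ref{pure}(2) and
\eqref{eq:desc} give
\[
\RHom(C_m,\Z)=(\Tot D_\bullet^m)^{h\Gamma}=R\Gamma(B\cG,\Omega^m)[m].
\]
A complex of abelian groups is determined by its cohomology. So \eqref{eq:bott}
proves the first part of Theorem~\ref{B}. In particular
$R\Gamma(\BN G,\Z(j))$ has a finite filtration with graded pieces
\[
\RHom\bigl(C_m,R\Gamma(k,\Z(j-m))\bigr)[-2m],\qquad 0\le m\le j.
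\]

Now let $k$ be $\C$ or have characteristic $p$. By \eqref{eq:K} and
Proposition~\ref{pure},
\[
R\Gamma(Y_n,\cK_j/p)=(A_n^j/p)[-j],\qquad
R\Gamma(\cY_n\otimes\F_p,\Omega^j)=(D_n^j/p)[-j].
\]
As $j$ varies, these are two diagrams of graded algebras in complexes. Graded
complexes whose $j$-th component has cohomology only in degree $j$ form a full
monoidal subcategory, equivalent to the ordinary category of graded vector spaces.
So each diagram is determined by its diagram of cohomology rings. These are
isomorphic by Corollary~\ref{cosimp}. (A sign $(-1)^{jj'}$ in the conventions for
products is removed by multiplying the $j$-th component by $(-1)^{j(j-1)/2}$.)
Taking the limit \eqref{eq:desc}, we get an isomorphism of rings
\[
H^*(\BN G,\cK_*/p)\cong H^*(B\cG_{\F_p},\Omega^*).
\]
For $k=\C$, this together with \eqref{eq:tau} and \eqref{eq:bott} is
Theorem~\ref{A}(1).

In characteristic $p$, the left side is the motivic cohomology ring. A theorem of
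A.~Touz\'e and W.~van der Kallen~\cite{TK} says that the cohomology of a reductive
group over a field, with coefficients in a finitely generated commutative algebra,
is a finitely generated algebra. Applied to $\Sym^*\fg^*_{\F_p}$, it completes the
proof of Theorem~\ref{B}.

\subsection{Realization.}
Let $k=\C$. Denote by $N\mapsto|N|$ the Betti realization of motives. It
preserves colimits and sends $M(X)$ to the singular chains of $X(\C)$. Put
$M_j=M/f_{j+1}M$. Then $R\Gamma(\BN G,\Lambda(j))=\RHom(M_j,\Lambda(j))$, and
$t^{*,j}$ is induced by the composite
\[
\RHom(M_j,\Lambda(j))\xrightarrow{\ a\ }\RHom(|M_j|,\Lambda)
\xrightarrow{\ b\ }\RHom(|M|,\Lambda).
\]
The complex $|f_{j+1}M|$ is a colimit of sums of $\Z[2m]$ with $m>j$, so it has no
homology below degree $2j+2$. Thus $b$ is bijective on $H^i$ for $i\le2j+1$ and
injective for $i=2j+2$.

Let $P_c$ be the fibre of the realization $R\Gamma(\C,\Z(c))\to\Z$. We have
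$P_0=0$. For $c>0$, the complex $P_c$ has cohomology in degrees at most $c$. This
cohomology is uniquely divisible, because realization is an isomorphism for the
point with finite coefficients. The fibre of $a$ has a finite filtration with
graded pieces
\[
\RHom(C_m,P_{j-m}\otimes^L\Lambda)[-2m],\qquad 0\le m<j.
\]
For $\Lambda=\F_p$ they vanish, and $a$ is an isomorphism. For $\Lambda=\Z$, note
that $C_m\otimes\Q$ has homology only in degree $0$, since $\cG_\Q$ is linearly
reductive. The pieces then lie in degrees at most $j+m\le2j-1$. So $a$ is
bijective on $H^i$ for $i\ge2j$. This proves Theorem~\ref{A}(2).

The same argument for $Y_n$ identifies $R\Gamma(Y_n,\F_p(j))$ with the truncation
in degrees at most $2j$ of its singular cochains. Therefore
\begin{equation}\label{eq:top}
R\Gamma(\BN G,\F_p(j))\cong
\bigl(\Tot\mathrm{tr}_{\le2j}\,C^*(Y_\bullet(\C),\F_p)\bigr)^{h\Gamma},
\end{equation}
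and $\tau$ is induced by the natural morphism between consecutive truncations.
So the whole $\F_p[\tau]$-module is determined by the action of $G(\C)$ on its
flag manifold.

\subsection{The kernel of realization.}
Fix $i$ and put $N^i=\bigoplus_jH^{i,j}(\BN G,\F_p)$. By Theorem~\ref{A}(1) and
induction on $j$, each summand is finite. By Theorem~\ref{A}(2), $N^i$ is then a
finitely generated graded $\F_p[\tau]$-module. Its rank is
$\dim H^i(BG(\C),\F_p)$, and its torsion submodule is the kernel of realization.
This submodule is zero for $i=0$. The long exact sequences break into
\[
0\to N^i/\tau N^i\to\bigoplus_jH^{i-j}(B\cG_{\F_p},\Omega^j)
\to\Ker(\tau|_{N^{i+1}})\to0 .
\]
The outer terms have dimensions $\operatorname{rank}N^i+\kappa_i$ and
$\kappa_{i+1}$. This completes the proof of Theorem~\ref{A}.

\begin{cor}
Suppose that $G$ is connected. If $\F_p[\tau]/\tau^r$ with $r\ge1$ is a summand of
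$N^i$, then $p-1$ divides $r$ and $i\ge6r+3$. In particular, realization is
injective in degrees $i<6p-3$.
\end{cor}
\begin{proof}
The summand gives a nonzero differential $d_r$ in the Bockstein spectral sequence
of $\tau$. The group $G$ is defined over $\Q$, so $\operatorname{Aut}(\C)$ acts on
this spectral sequence. It acts trivially on $A_\bullet$, whose elements are
represented by cycles over $\Q$, and hence on $H^*(\BN G,\cK_*/p)$. It acts on
$\tau\in\mu_p$ by the cyclotomic character. Equivariance of $d_r$ forces
$(p-1)\mid r$.

By the Leray--Hirsch theorem, $A_n=A_1\otimes_S\dots\otimes_SA_1$ with $n$
factors. The normalized complex of $A_\bullet$ is thus $J^{\otimes_Sn}$ in degree
$n$, where $J$ is the kernel of the restriction $A_1\to S$ to the diagonal. Since
$J$ lies in positive degrees, $H^s(A^m_\bullet/p)=0$ for $s>m$.

Let the summand be generated by $y\in H^{i,j}$. As $y$ is not a multiple of
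$\tau$, this vanishing gives $i\le3j$. As $\tau^{r-1}y$ is a nonzero element of
the kernel, Theorem~\ref{A}(2) gives $i\ge2j+2r+1$. Hence $j\ge2r+1$ and
$i\ge6r+3$.
\end{proof}

Here are some examples with $p=2$. Kubrak and Scavia~\cite{KS} proved that Hodge
and singular cohomology agree for $PGL_{4m+2}$ and $PSO_{4m+2}$. So realization is
injective for these groups. Totaro~\cite{To18} proved that for $Spin_{11}$ de Rham
cohomology, and hence Hodge cohomology, is larger than singular cohomology in
degree $32$. So $\kappa_{32}+\kappa_{33}>0$.

A smaller example is the normalizer of the torus in $SL_2$. Here
$\cG=\mathbb G_m\rtimes\Z/2$, and the Hodge cohomology is polynomial on classes of
total degrees $1$ and $2$. The singular cohomology is $\F_2[w_1,c_2]/w_1^3$, so
$\kappa_3=1$.

The geometric model has no motivic cohomology for $i>2j$. By Theorem~\ref{A}(2),
the kernel of its realization modulo $p$ is therefore exactly the kernel of
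\[
\epsilon^*:H^{*,*}(BG,\F_p)\to H^{*,*}(\BN G,\F_p).
\]
For $SO_{2m}$ and $p=2$, this is the module computed in~\cite{HN}.

\subsection{Polynomial cohomology.}
We prove Theorem~\ref{P}. The coefficients are $\F_2$. We need the following
result of V.~Kac~\cite{Ka}: the kernel of the characteristic homomorphism
$S/2\to\CH^*(F)/2$ is generated by a homogeneous regular sequence of length
$\ell=\dim T$, and $\CH^*(F)/2$ is free over its image.

Up to an affine bundle, $G\to F$ is a $T$-torsor. Its Gysin sequences and
\eqref{eq:K} give isomorphisms of rings
\[
H^*(G,\cK_*/2)\cong\Tor^{S/2}_*(\CH^*(F)/2,\F_2)
\cong\CH^*(G)/2\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_\ell).
\]
The second one follows from Kac's theorem, and each $\xi_a$ lies in $\Tor_1$. The
generators thus have motivic bidegrees $(i,j)$ with $2j-i\in\{0,1\}$, and the ring
is zero for $2j-i<0$. A Bockstein differential $d_r$ of $\tau$ lowers $2j-i$ by
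$2r+1$. It vanishes on the generators, and hence everywhere. So $H^{*,*}(G)$ is
free over $\F_2[\tau]$. Since $M(G)$ is mixed Tate, the K\"unneth formula holds
for $G^r$, and $H^{*,*}(G)$ is a Hopf algebra over $\F_2[\tau]$. Let $Q$ be its
dual.

The suspensions of the polynomial generators of $H^*(BG(\C))$ form a simple
system of primitive generators of $H^*(G(\C))$. So $H_*(G(\C))$ is an exterior
algebra on classes of degrees $d_a-1$~\cite{Bo}. Now $Q$ is a subalgebra of
$Q[\tau^{-1}]=H_*(G(\C))[\tau^{\pm1}]$. Hence it is commutative, and its elements
of positive degree have square zero. By Borel's structure theorem, the Hopf
algebra $Q/\tau$ is an exterior algebra. Lifting bihomogeneous generators shows
that $Q$ is an exterior algebra over $\F_2[\tau]$, on classes of degrees $d_a-1$.

To find their second degrees, we compare Poincar\'e series. The Hopf algebra
$\CH^*(G)/2$ has a simple system of generators. So the series of $Q/\tau$ is a
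product of factors $1+x^{2e}y^e$ and $1+x^{2e-1}y^e$. A factorization into
binomials $1+x^iy^j$ with $i>0$ is unique. Therefore the generator of degree
$d_a-1$ has second degree $[d_a/2]$.

The skeletal filtration of $\BN G$ gives a multiplicative spectral sequence
\[
\Ext_Q(\F_2[\tau],\F_2[\tau])=\F_2[\tau,u_1,\dots,u_s]
\Longrightarrow H^{*,*}(\BN G),
\]
where $u_a$ has total bidegree $(d_a,[d_a/2])$. After inverting $\tau$, it becomes
the corresponding spectral sequence for $BG(\C)$, which collapses by a count of
dimensions. The left side has no $\tau$-torsion, so the original spectral sequence
collapses as well. Lifts of the $u_a$ are then polynomial generators of
$H^{*,*}(\BN G)$. Multiplication by $\tau$ is injective, and Theorem~\ref{A}(1)
gives the Hodge cohomology. This proves Theorem~\ref{P}.

For $SO_n$ and $G_2$ we recover, over $\C$ and $\F_2$, formulas
from~\cite{SV,Ta1,To18,Pr}. For $F_4$ the degrees are $4,6,7,16,24$~\cite{Bo}. So
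$H^{*,*}(\BN F_4,\F_2)$ is polynomial over $\F_2[\tau]$ on classes of bidegrees
\[
(4,2),\quad(6,3),\quad(7,3),\quad(16,8),\quad(24,12).
\]
In characteristic $2$, the ring $H^*(F_4,\Sym^*\mathfrak f_4^*)$ is accordingly
polynomial on four invariants of degrees $2,3,8,12$ and one class in
$H^1(F_4,\Sym^3\mathfrak f_4^*)$.

\end{document}
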